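\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linesnumbered,lined,ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\wgfp}{\operatorname{WGFP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf A Simple Strongly Polynomial-Time Algorithm\\ for Weighted General Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A general factor of a graph is a subgraph in which the degree of each vertex $v$ lies in a prescribed set $\pi(v)$. Shao and \v{Z}ivn\'y showed that, for real edge weights, a general factor of maximum weight can be found in strongly polynomial time $O(n^6)$ if each $\pi(v)$ is an interval, a parity interval, or a set of the form $\{p,p+1,p+3\}$ or $\{p,p+2,p+3\}$. We give a short proof of their theorem, which replaces its structural analysis by a one-page induction on the number of edges. The same proof gives the same running time for all degree constraints with gaps of length at most $1$.
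\end{abstract}

\section{Introduction}

Matchings are the edge sets in which every vertex has degree $0$ or $1$, and Edmonds~\cite{edmonds} showed how to find one of maximum weight in polynomial time. Allowing other sets of degrees leads to the \emph{general factor problem} of Lov\'asz~\cite{lovasz}. Here each vertex $v$ of a graph carries a set $\pi(v)$ of integers, its \emph{degree constraint}, and one looks for an edge set $F$ with $\deg_F(v)\in\pi(v)$ for all $v$. A constraint has \emph{gaps of length at most $1$} if its successive elements differ by at most $2$. The problem is NP-complete in general, but Cornu\'ejols~\cite{cornuejols} solved it in polynomial time for constraints of this kind.

In the \emph{weighted general factor problem} (WGFP), the edges have real weights and one looks for a heaviest factor. Two kinds of constraints are classical: \emph{intervals} $\{g,g+1,\ldots,f\}$ and \emph{parity intervals} $\{g,g+2,\ldots,f\}$. When only these occur, the WGFP reduces to weighted matching. The smallest constraints with gaps of length at most $1$ that are not classical are $\{p,p+1,p+3\}$ and $\{p,p+2,p+3\}$, called \emph{type-1} and \emph{type-2} in~\cite{sz}.

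\smallskip\noindent\textbf{Previous results beyond the classical constraints}\quad
Szab\'o~\cite{szabo} solved the WGFP for constraints whose gaps all have the same parity (with rational weights; see the discussion in~\cite{sz}), and conjectured that gaps of length at most $1$ suffice for a polynomial-time algorithm. Dudycz and Paluch~\cite{dp} confirmed this. Their algorithm takes time $O(mn^6\log W)$ for $n$ vertices, $m$ edges and integer weights up to $W$.\footnote{For rational weights, the dependence on $W$ can be removed by the Diophantine preprocessing of Frank and Tardos~\cite{ft}, at the price of a larger polynomial.} It rests on the fact that a locally optimal factor is optimal, which they prove by a long study of unions of alternating paths. Kobayashi~\cite{kobayashi} simplified that proof and extended it to a class of jump systems. His key lemma still requires a case analysis of a minimal counterexample. For arbitrary real weights, Shao and \v{Z}ivn\'y proved the following.

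\begin{theorem}[\cite{sz}]\label{thm:sz}
If every degree constraint is an interval, a parity interval, of type-1 or of type-2, then the $\wgfp$ with real edge weights on a graph with $n$ vertices can be solved in strongly polynomial time $O(n^6)$.
\end{theorem}

Their proof turns the symmetric difference of two factors into a subcubic graph, finds in it an improving subgraph of one of five shapes, and then goes through the ways in which two such subgraphs can meet.

\smallskip\noindent\textbf{Our main contribution}\quad
We give a short proof of Theorem~\ref{thm:sz}. It makes no use of the special form of type-1 and type-2 constraints, so it proves the following stronger statement.

\begin{theorem}\label{thm:main}
If every degree constraint has gaps of length at most $1$, then the $\wgfp$ with real edge weights on a graph with $n$ vertices can be solved in strongly polynomial time $O(n^6)$.
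\end{theorem}

The algorithm fills in the gaps, solves the resulting classical problem, and restores the constraints one vertex at a time. We show that restoring one constraint moves the optimum by distance at most $1$, in a sense that leaves only $2n+1$ classical problems to solve. For the proof, we delete one edge on which the old and the new optimum disagree. This reproduces the same situation at the other end of the edge, possibly with the roles of the two optima exchanged, and induction applies.

No decomposition of the symmetric difference and no local optimality theorem is needed. Unlike~\cite{dp,kobayashi,sz}, we also need no separate algorithm for finding a feasible factor. The only result we quote is the algorithm for classical constraints (Theorem~\ref{thm:classical}), on which~\cite{sz} relies as well.

\smallskip\noindent\textbf{Relation with earlier methods}\quad
The plan of treating one vertex at a time, with a single local search for each, is due to Shao and \v{Z}ivn\'y. Their recursive call restricts a constraint, whereas ours relaxes it. Searching among neighboring maximal parity intervals goes back to Cornu\'ejols and, with weights, to Dudycz and Paluch. The distance we use is that of Kobayashi. Seb\H{o}~\cite{sebo} solves the unweighted problem by $(2n+1)n$ parity factor computations, and asks whether the weighted results can also be proved by a reduction to weighted classical factors. For graphs, our algorithm is such a reduction, with at most one call more.

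\smallskip\noindent\textbf{Organization}\quad
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:alg} gives the algorithm and derives Theorem~\ref{thm:main} from a structural result, which is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Graphs are simple, and subgraphs are identified with their edge sets. We write $[a,b]$ for the set of integers $k$ with $a\le k\le b$, and $D-1$ for $\{k-1\mid k\in D\}$. From now on, a \emph{constraint} is a finite nonempty set of integers with gaps of length at most $1$.

\begin{definition}
An \emph{instance} $\Omega=(G,\pi,\omega)$ consists of a graph $G=(V,E)$, a constraint $\pi(v)$ for each $v\in V$, and weights $\omega\colon E\to\mathbb{R}$. A set $F\subseteq E$ is a \emph{factor} of $\Omega$ if $\deg_F(v)\in\pi(v)$ for all $v\in V$. A factor is \emph{optimal} if it maximizes $\omega(F)=\sum_{e\in F}\omega(e)$ among all factors.
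\end{definition}

Inputs to algorithms satisfy $\pi(v)\subseteq[0,\deg_G(v)]$. In proofs we allow values outside this range; they are simply never attained. Let $\wgfp(\sG)$ denote the problem in which all constraints are intervals or parity intervals.

\begin{theorem}[{\cite{gabow}; see \cite[Section~2]{dp}}]\label{thm:classical}
Given an instance of $\wgfp(\sG)$ with $n$ vertices, one can find an optimal factor, or decide that there is no factor, in strongly polynomial time $O(n^4)$.
\end{theorem}

\begin{definition}[Walls and distance]
A \emph{wall} of a constraint $D$ is a pair $\{k,k+1\}\subseteq D$. For integers $a$ and $b$, let $d_D(a,b)$ be the number of walls of $D$ contained in $[\min(a,b),\max(a,b)]$. For an instance $\Omega$ and any two edge sets $F$ and $F'$, put
\[
\dist_\Omega(F,F')=\sum_{v\in V}d_{\pi(v)}\bigl(\deg_F(v),\deg_{F'}(v)\bigr).
\]
\end{definition}

The function $d_D$ is symmetric. Since walls move with $D$ under translation, and an integer outside $D$ lies in no wall, we have
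\begin{align}
d_{D-1}(a,b)&=d_D(a+1,b+1),\label{eq:shift}\\
d_D(a,b)&=d_D(a\pm1,b)\qquad\text{if } a\notin D.\label{eq:free}
\end{align}

The walls cut $D$ into \emph{blocks} $B_0,\ldots,B_r$, listed in increasing order. For example, the blocks of $\{0,2,3,5,7,8\}$ are $\{0,2\}$, $\{3,5,7\}$ and $\{8\}$. Successive elements of a block differ by exactly $2$, so every block is a parity interval. The \emph{ranges} $[\min B_j,\max B_j]$ partition $[\min D,\max D]$. If $a$ lies in the range of $B_j$ and $b$ in the range of $B_k$, then $d_D(a,b)=|j-k|$.

\begin{definition}[Filling]
A \emph{filling} of a constraint $D$ is an interval $I$ such that $D\subseteq I\subseteq[\min D-1,\max D+1]$.
\end{definition}

The algorithm uses only the filling $[\min D,\max D]$. The extra room is for the induction, which uses the fact that
\begin{equation}\label{eq:union}
D\cup(D-1)=[\min D-1,\max D]\quad\text{is a filling of both $D$ and $D-1$.}
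\end{equation}
The equality holds because the gaps of $D$ have length at most $1$.

\section{Algorithm}\label{sec:alg}

Let $\Omega$ be an instance, and let $F$ be an edge set with $\min\pi(v)\le\deg_F(v)\le\max\pi(v)$ for all $v$. Let $\Omega^F$ be the instance in which each $\pi(v)$ is replaced by the block whose range contains $\deg_F(v)$. Let $\sN(\Omega,F)$ consist of $\Omega^F$ and of the instances obtained from $\Omega^F$ by moving one vertex $v$ to the previous or the next block of $\pi(v)$. These are at most $2n+1$ instances of $\wgfp(\sG)$. Together, their factors are exactly the factors $F'$ of $\Omega$ with $\dist_\Omega(F,F')\le1$.

In Algorithm~\ref{alg:main}, \texttt{Optimization} is the algorithm of Theorem~\ref{thm:classical}. It returns ``No'' if there is no factor.

\begin{algorithm}[ht]
\caption{Restoring the constraints one at a time}\label{alg:main}
\SetKwFunction{OPT}{Optimization}\SetKwFunction{Main}{Main}
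\SetKwProg{Fn}{Function}{:}{}
\Fn{\Main{$\Omega$}}{
\lIf{$\Omega$ {\rm is an instance of} $\wgfp(\sG)$}{\KwRet \OPT{$\Omega$}}
Choose a vertex $u$ such that $\pi(u)$ is neither an interval nor a parity interval\;
$\Omega'\leftarrow\Omega$ with $\pi(u)$ replaced by $[\min\pi(u),\max\pi(u)]$\;
$F\leftarrow$ \Main{$\Omega'$}\;
\lIf{$F$ {\rm is ``No''}}{\KwRet ``No''}
Run \OPT on every instance in $\sN(\Omega,F)$\;\label{line:search}
\KwRet the heaviest factor found in line~\ref{line:search}, or ``No'' if there is none\;
}
\end{algorithm}

The following structural result shows that one search per vertex is enough.

\begin{theorem}\label{thm:structure}
Let $\Omega'$ be obtained from an instance $\Omega=(G,\pi,\omega)$ by replacing one constraint $\pi(u)$ with a filling $I$ of it, and let $F$ be an optimal factor of $\Omega'$. If $\Omega$ has a factor, then it has an optimal factor $F^*$ with $\dist_\Omega(F,F^*)\le1$.
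\end{theorem}

Given Theorem~\ref{thm:structure}, the next lemma proves Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:sz}.

\begin{lemma}
Algorithm~\ref{alg:main} finds an optimal factor of $\Omega$ if a factor exists, and answers ``No'' otherwise. It is strongly polynomial and runs in time $O(n^6)$.
\end{lemma}

\begin{proof}
We use induction on the number $t\le n$ of vertices whose constraint is neither an interval nor a parity interval. The case $t=0$ is Theorem~\ref{thm:classical}. If $t>0$, then $\Omega'$ has $t-1$ such vertices, so the recursive call is correct. Every factor of $\Omega$ is a factor of $\Omega'$, so an answer ``No'' for $\Omega'$ is also correct for $\Omega$. Otherwise $F$ is optimal in $\Omega'$. Line~\ref{line:search} produces only factors of $\Omega$. If $\Omega$ has a factor, then by Theorem~\ref{thm:structure} it produces an optimal one.

In total there are at most $t(2n+1)+1$ calls of \texttt{Optimization}. Each is made on the input graph with the input weights and takes time $O(n^4)$. The remaining work takes time $O(n^2)$ per call, and uses the weights only to compute and compare the weights of factors.
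\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:proof}

After an edge $uv$ is deleted, the two optima become optima of two instances that differ only by a shift of the constraint at $v$. By~\eqref{eq:union}, the heavier of them is then optimal for a filling at $v$, which is the hypothesis of the theorem on a smaller graph. Here are the details.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume that distinct edge sets have distinct weights. Indeed, number the edges $e_1,\ldots,e_m$, increase $\omega(e_j)$ by $2^j\varepsilon$ if $e_j\in F$, and decrease it by $2^j\varepsilon$ otherwise. For small $\varepsilon>0$ this preserves all strict inequalities between weights of edge sets and breaks all ties, with $F$ winning each of its ties. So $F$ stays optimal in $\Omega'$, and the new optimum of $\Omega$ was optimal before.

Optimal factors are now unique. Let $F^*$ be that of $\Omega$. We prove $\dist_\Omega(F,F^*)\le1$ by induction on $|E|$. There is nothing to prove if $F=F^*$, and this covers the case $E=\emptyset$. So let $F\ne F^*$, and put $a=\deg_F(u)$ and $b=\deg_{F^*}(u)$. Since $F^*$ is a factor of $\Omega'$, it is lighter than $F$. Hence $F$ is not a factor of $\Omega$, so $a\notin\pi(u)$ and $a\ne b$.

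We may assume that $a<b$. Otherwise, complement all edge sets, negate $\omega$, and replace each constraint $D$ at a vertex $x$ by $\{\deg_G(x)-k\mid k\in D\}$; this preserves optimality, fillings and distances. As $a\in I$, we now have $\min\pi(u)-1\le a<\max\pi(u)$. Since $a\notin\pi(u)$ and gaps have length at most $1$, it follows that $a+1\in\pi(u)$.

\smallskip\noindent\emph{Deleting an edge.}
As $a<b$, there is an edge $e=uv\in F^*\setminus F$. Put $F_0=F$, $F_1=F^*\setminus\{e\}$, and
\[
C=\{k\in\pi(u)-1\mid k\ge a\}.
\]
Then $C$ is a constraint that contains $a$ and $b-1$, and $C\subseteq[a,\max\pi(u)]\subseteq I$. Define two instances $\Omega_0$ and $\Omega_1$ on $G-e$. In both, $u$ has the constraint $C$. The constraint at $v$ is $\pi(v)$ in $\Omega_0$ and $\pi(v)-1$ in $\Omega_1$. All other constraints and all weights are as in $\Omega$.

The set $F_0$ is a factor of $\Omega_0$, and every factor of $\Omega_0$ is a factor of $\Omega'$. So $F_0$ is optimal in $\Omega_0$. The set $F_1$ is a factor of $\Omega_1$, and adding $e$ to any factor of $\Omega_1$ gives a factor of $\Omega$. So $F_1$ is optimal in $\Omega_1$.

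If $F_0=F_1$, then $F^*=F\cup\{e\}$. In $\dist_\Omega(F,F^*)$, the term of $u$ is $0$ because $a\notin\pi(u)$, the term of $v$ is at most $1$, and all others are $0$, so we are done.

Otherwise, let $F_i$ be the lighter of $F_0$ and $F_1$. Replacing the constraint at $v$ in $\Omega_i$ by $\pi(v)\cup(\pi(v)-1)$ gives an instance whose factors are those of $\Omega_0$ together with those of $\Omega_1$. Its optimal factor is therefore the heavier set $F_{1-i}$. By~\eqref{eq:union}, the induction hypothesis applies to $\Omega_i$ and the vertex $v$, and yields
\[
\dist_{\Omega_i}(F_0,F_1)\le1.
\]

\noindent\emph{Comparing the distances.}
It remains to check that $\dist_{\Omega_i}(F_0,F_1)=\dist_\Omega(F,F^*)$. The terms of all vertices other than $u$ and $v$ are the same in both sums. At $u$, the sets $C$ and $\pi(u)-1$ agree on $[a,b-1]$, and $a\notin\pi(u)$. So \eqref{eq:shift} and \eqref{eq:free} give
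\[
d_C(a,b-1)=d_{\pi(u)}(a+1,b)=d_{\pi(u)}(a,b).
\]
At $v$, put $\alpha=\deg_F(v)$ and $\beta=\deg_{F^*}(v)$, so that $F_0$ and $F_1$ have degrees $\alpha$ and $\beta-1$ there. The set $F_{1-i}$ is heavier than the optimal factor of $\Omega_i$. It must therefore violate a constraint of $\Omega_i$, and this can only be the one at $v$. We apply \eqref{eq:shift} and \eqref{eq:free} again.
\begin{itemize}
\item If $i=0$, then $\beta-1\notin\pi(v)$, and so $d_{\pi(v)}(\alpha,\beta-1)=d_{\pi(v)}(\alpha,\beta)$.
\item If $i=1$, then $\alpha+1\notin\pi(v)$, and so $d_{\pi(v)-1}(\alpha,\beta-1)=d_{\pi(v)}(\alpha+1,\beta)=d_{\pi(v)}(\alpha,\beta)$.
\end{itemize}
Thus the terms of $v$ agree too, and $\dist_\Omega(F,F^*)\le1$.
\end{proof}

This completes the proof of Theorems~\ref{thm:sz} and~\ref{thm:main}. Although it is not needed for them, we note that the structural theorem behind the algorithm of Shao and \v{Z}ivn\'y~\cite[Section~3]{sz} also follows.

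\begin{corollary}
Suppose that $\pi(u)$ is of type-1 or type-2 in an instance $\Omega$. Let $\Omega_u^0$ be obtained by replacing $\pi(u)$ with its two-element block $D^0$. If $F$ is optimal in $\Omega_u^0$ but not in $\Omega$, then $\Omega$ has an optimal factor $F^*$ such that $\deg_F(v)$ and $\deg_{F^*}(v)$ lie in the same block of $\pi(v)$ for all but at most one vertex $v\ne u$.
\end{corollary}

\begin{proof}
Break ties in favor of $F$ as above. Let $F^*$ be optimal in $\Omega$, and let $F'$ be optimal when $\pi(u)$ is replaced by $[p,p+3]$, where $p=\min\pi(u)$. This interval is a filling of both $D^0$ and $\pi(u)$. By Theorem~\ref{thm:structure},
\[
\dist_{\Omega_u^0}(F',F)\le1\qquad\text{and}\qquad\dist_\Omega(F',F^*)\le1.
\]
Both $F'$ and $F^*$ are heavier than $F$, so their degrees at $u$ lie outside $D^0$. If $F'\ne F^*$, then $\deg_{F'}(u)$ is the integer in the gap of $\pi(u)$, and the wall of $\pi(u)$ contributes $1$ to the second distance. So in any case the degrees of $F'$ and $F^*$ lie in the same block at every $v\ne u$. The first inequality now gives the claim.
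\end{proof}

\end{document}
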